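\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\parhac}{$\mathsf{ParHAC}$}
\newcommand{\starhac}{$\mathsf{StarHAC}$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\title{Hierarchical Agglomerative Graph Clustering\\ in $O(\log^2 n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average-linkage hierarchical agglomerative clustering (HAC) is $\mathsf{P}$-complete, but it can be parallelized if each merge may lose a factor of $1+\epsilon$. For graphs with $n$ vertices, $m$ edges and polynomial aspect ratio, Dhulipala, Eisenstat, {\L}\k{a}cki, Mirrokni and Shi gave a randomized algorithm with $O(\log^3 n)$ rounds, $O(\log^4 n)$ depth and $O(m\log^3 n+n\log^4 n)$ work. We give an algorithm with $O(\log^2 n)$ rounds. In the same model it has $O(\log^3 n)$ depth and $O(m\log n)$ expected work. On a CRCW PRAM it runs in $O(\log^2 n)$ depth with $\tilde O(m)$ work. It also has a deterministic version with $\tilde O(m)$ work and poly-logarithmic depth.

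We further show that an assumption on the aspect ratio is necessary. For arbitrary weights, the problem is $\mathsf{P}$-hard even when each merge may lose a factor of $n^{1/3-\delta}$.
\end{abstract}

\section{Introduction}

Hierarchical agglomerative clustering (HAC) builds a tree of clusters from the bottom up. It begins with one cluster per data point and repeatedly unites the two most similar clusters. Under \emph{average-linkage}, one of the most common variants, the similarity of two clusters is the mean similarity between their points. Large inputs are usually presented as sparse weighted graphs, in which a missing edge has similarity zero.

Exact average-linkage HAC is $\mathsf{P}$-complete~\cite{parhac}. Parallel algorithms therefore target \emph{$(1+\epsilon)$-approximate} HAC~\cite{lattanzi}, where any pair within a factor $1+\epsilon$ of the best pair may be merged. To our knowledge, the best parallel bounds for this problem are still those of the randomized algorithm \parhac{} of Dhulipala, Eisenstat, {\L}\k{a}cki, Mirrokni and Shi~\cite{parhac}. It consists of three nested loops of logarithmic length, so it performs $O(\log^3 n)$ rounds of merges. Its depth is $O(\log^4 n)$, and its analysis gives $O(m\log^3 n+n\log^4 n)$ expected work. These bounds assume that the \emph{aspect ratio} $\A$, the largest edge weight divided by the smallest, is polynomial in $n$.

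Dhulipala et al.\ asked whether the number of rounds can be reduced. It is also natural to ask whether randomness and the bound on $\A$ are needed. We answer all three questions.

\subsection{Our Contributions}

We present \starhac{}, an algorithm that performs $O(\log^2 n)$ rounds. We analyze it in the binary-forking work-depth model~\cite{bfgs}, which is the model of~\cite{parhac}, and on the CRCW PRAM. The notation $\tilde O$ hides poly-logarithmic factors in $n$.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. For a graph with $n$ vertices, $m$ edges, no isolated vertices and polynomial aspect ratio, $(1+\epsilon)$-approximate average-linkage HAC can be solved
\begin{enumerate}
\item[(a)] in the binary-forking model, in $O(m\log n)$ expected work and $O(\log^3 n)$ depth with high probability;\footnote{With high probability (\emph{whp}) means with probability at least $1-n^{-k}$ for any prescribed constant $k$. Hidden constants may depend on $k$.}
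\item[(b)] on a CRCW PRAM, in $\tilde O(m)$ work and $O(\log^2 n)$ depth, correctly with high probability;
\item[(c)] deterministically on a CRCW PRAM, in $O(m\log^3 n)$ work and $O(\log^4 n)$ depth.
\end{enumerate}
\end{theorem}

Part (a) is the like-for-like comparison with \parhac{}. It saves a factor of $\log n$ in depth and at least $\log^2 n$ in work. Part (b) saves a second factor of $\log n$ in depth by using the stronger model. Part (c) places the problem in $\mathsf{NC}$, where only a randomized algorithm was known.

For general weights, one factor of $\log n$ in each depth bound becomes $\log(n\A)$. One would like a poly-logarithmic bound with no hypothesis on the weights. Our second result rules this out under standard assumptions, even for very weak approximations.

\begin{theorem}\label{thm:hard}
For every fixed $\delta\in(0,1/3)$, computing an $n^{1/3-\delta}$-approximate average-linkage dendrogram is $\mathsf{P}$-hard, even for integer weights with $\A\le 2^{n^\delta}$. In particular, $(1+\epsilon)$-approximate HAC with arbitrary weights has no $\mathsf{NC}$ algorithm unless $\mathsf{P}=\mathsf{NC}$, and no $\mathsf{RNC}$ algorithm unless $\mathsf{P}\subseteq\mathsf{RNC}$.
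\end{theorem}

\subsection{Graph-Based Hierarchical Agglomerative Clustering}

The input is a simple graph $G=(V,E,w)$ without isolated vertices. Its weights are positive, the smallest is $w_{\min}$ and the largest is $w_{\max}$. For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between them. Their \emph{similarity} is
\[
\W(X,Y)=\frac{w(X,Y)}{|X||Y|}.
\]
An \emph{$\alpha$-approximate merge sequence} starts from singleton clusters. Each step unites two clusters whose similarity is at least $1/\alpha$ times the current maximum. The sequence ends when no edge joins two clusters. The forest of all clusters that it creates is an \emph{$\alpha$-approximate dendrogram}.

We often use the following \emph{averaging property}. If $X$ and $Y$ are partitioned into parts $X_a$ and $Y_b$, then $\W(X,Y)$ is a convex combination of the values $\W(X_a,Y_b)$. In particular, merging never increases the maximum similarity.

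Our upper bounds charge unit cost for arithmetic on weights, and our randomized algorithms use random hash functions. We assume that $\epsilon\le1$ and that $1/\epsilon$ and $\log\A$ are at most polynomial in $n$. The PRAM resolves concurrent writes arbitrarily. In Theorem~\ref{thm:hard} the weights are written in binary.

\subsection{Related Works}

Dhulipala et al.~\cite{seqhac} gave a sequential $\tilde O(m)$-time approximate algorithm. It rests on the observation that a cluster can grow by a factor $1+\epsilon$ before its similarities need to be refreshed. \parhac{}~\cite{parhac} combines this with geometric layering of the similarities and with merging small clusters into larger ones subject to a capacity. We use all three ideas. What is new is the rule for choosing the merges and the potential functions used to analyze it.

Among later works, $\mathsf{TeraHAC}$~\cite{terahac} needs few rounds in practice but has no nontrivial worst-case round bound. Bateni et al.~\cite{hardhac} showed that exact HAC is $\mathsf{CC}$-hard on trees and is in $\mathsf{NC}$ on paths of polynomial aspect ratio. Parallel algorithms for centroid and Ward's linkage in low dimensions appear in~\cite{lowdim}. The hardness results of~\cite{parhac,hardhac} are for exact HAC.

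Our random marking step follows the classical algorithms for maximal independent set and matching~\cite{luby,ii}. Our derandomization rounds a fractional solution, as Fischer~\cite{fischer} does for matching. It combines the slots of Shmoys and Tardos~\cite{st} with bit-by-bit rounding along Euler tours~\cite{cohen}. Replacing exact sums by approximate ones is a known way to speed up CRCW algorithms~\cite{gmv,gz}. Our reduction borrows the large dummy cluster of~\cite{parhac}, and it simulates NOR gates in the manner of the $\mathsf{P}$-completeness proof for greedy independent set~\cite{cook}.

\section{Parallel Approximate HAC}\label{sec:alg}

Let $\eta=\epsilon/8$ and $\tau_i=w_{\max}(1+\eta)^{-i}$. Let $L=O(\epsilon^{-1}\log(n\A))$ be the least integer with $\tau_L<w_{\min}/n^2$. The algorithm processes $L$ \emph{layers}. Layer $i$ starts with all similarities at most $\tau_{i-1}$ and ends with all similarities at most $\tau_i$.

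Within a layer, an edge can stay relevant while the clusters at its ends grow $\Theta(\log n)$ times. \parhac{} spends $O(\log n)$ rounds on each growth step, because it finishes the step for all participating edges before it starts the next. We do not wait for a step to finish. Instead, we give an edge between clusters $X$ and $Y$ the priority $1/(|X||Y|)$, so that edges whose clusters have grown least matter most. We then show that one round removes an $\Omega(\eta)$ fraction of the total priority in expectation.

\myparagraph{Star Sets}
Let $F$ be a set of edges of $G$, each joining two different clusters, and let $\psi_e>0$ be a \emph{priority} for each $e\in F$. Several edges of $F$ may join the same two clusters. Order the clusters by size, breaking ties by name, and direct each $e$ from its smaller cluster $X_e$, the \emph{tail}, to its larger cluster $Y_e$, the \emph{head}. Let $D(Z)$ be the total priority of the edges of $F$ incident to the cluster $Z$. Define
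\[
\sigma_e=\min\Big\{1,\frac{|X_e|}{\eta|Y_e|}\Big\},\qquad
v_e=D(X_e)+\sigma_eD(Y_e),\qquad
x_e=\frac{\psi_e}{v_e}.
\]
The \emph{load} $\sigma_e$ is the share of the head's capacity that a merge along $e$ uses. The \emph{value} $v_e$ measures the progress that this merge makes. Write $\psi(F)$ and $v(M)$ for sums over sets of edges. Since $x_e\le\psi_e/D(X_e)$ and $\sigma_ex_e\le\psi_e/D(Y_e)$, for every cluster $Z$ we have
\begin{equation}\label{eq:frac}
\sum_{e:\,X_e=Z}x_e\le1,\qquad
\sum_{e:\,Y_e=Z}\sigma_ex_e\le1,\qquad\text{and moreover}\qquad
\sum_{e\in F}x_ev_e=\psi(F).
\end{equation}

We call $M\subseteq F$ a \emph{star set} if
\begin{enumerate}
\item[(S1)] no two edges of $M$ have the same tail;
\item[(S2)] no cluster is both a tail and a head in $M$;
\item[(S3)] the edges of $M$ entering any one head have total load less than $2$.
\end{enumerate}
To \emph{contract} $M$, we merge the tails of each head into that head in nondecreasing order of size. This order only defines the output sequence. All the merges are carried out at once.

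By~\eqref{eq:frac}, the vector $x$ behaves like a fractional star set of value $\psi(F)$. Each \emph{round} of Algorithm~\ref{alg:main} (Lines~\ref{l:prio}--\ref{l:contract}) turns it into a true star set and contracts that set. The even rounds bound the depth, and the odd rounds bound the work.

\begin{algorithm}[t]
\caption{\starhac{}$(G=(V,E,w),\epsilon)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$i=1,\dots,L$}
\State $F\gets$ the edges of weight greater than $\tau_i$ that join two different clusters.\label{l:init}
\For{$t=1,2,\dots$}
\State Delete from $F$ each edge that lies inside a cluster or joins clusters of similarity at most $\tau_i$.\label{l:filter}
\State If $F=\emptyset$, end the layer.
\State For $e\in F$, set $\psi_e=1$ if $t$ is odd and $\psi_e=1/(|X_e||Y_e|)$ if $t$ is even.\label{l:prio}
\State Mark each $e\in F$ independently, with any probability in $[x_e/16,\,x_e/8]$.\label{l:mark}
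\State $M\gets$ the marked edges $e$ such that\label{l:keep}
\Statex \hspace{5em}(i) no other marked edge has tail $X_e$,
\Statex \hspace{5em}(ii) no marked edge has tail $Y_e$, and
\Statex \hspace{5em}(iii) the marked edges with head $Y_e$ have total load at most $3/2$.
\State Contract $M$.\label{l:contract}
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Analysis}

We state the steps of the analysis here and prove them in Appendix~\ref{apx:proofs}. The first two lemmas hold for any choice of priorities.

\begin{lemma}\label{lem:round}
The set $M$ of Line~\ref{l:keep} is a star set, and $\E[v(M)]\ge\psi(F)/32$.
\end{lemma}

For a cluster $Z$, let $Z^+$ be the cluster that contains it after the contraction, and let $g(Z)=1-|Z|/|Z^+|$ be its \emph{growth}.

\begin{lemma}\label{lem:growth}
Contracting a star set $M$ gives $\sum_Zg(Z)D(Z)\ge(\eta/2)\,v(M)$.
\end{lemma}

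Condition (S3) limits how much a head can grow before its last merge in a round. This gives the approximation guarantee.

\begin{lemma}\label{lem:apx}
The merges of \starhac{} form a $(1+\epsilon)$-approximate merge sequence.
\end{lemma}

Applying Lemmas~\ref{lem:round} and~\ref{lem:growth} to the even rounds and to the odd rounds gives the next two bounds. The second is amortized over all layers.

\begin{lemma}\label{lem:rounds}
With high probability, every layer has $O(\epsilon^{-1}\log n)$ rounds.
\end{lemma}

\begin{lemma}\label{lem:work}
The sets formed in Line~\ref{l:init} have total size $O(\epsilon^{-1}m\log n)$. The sum of $|F|$ over all rounds of all layers is $O(\epsilon^{-1}m\log n)$ in expectation.
\end{lemma}

Together with the implementations in Appendix~\ref{apx:impl}, these lemmas give the following theorem. Theorem~\ref{thm:main} is the case of fixed $\epsilon$ and polynomial $\A$.

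\begin{theorem}\label{thm:general}
\starhac{} is $(1+\epsilon)$-approximate and performs $O(\epsilon^{-2}\log n\log(n\A))$ rounds whp.
\begin{enumerate}
\item[(a)] In the binary-forking model it has $O(\epsilon^{-1}(m\log n+\log\A))$ expected work and $O(\epsilon^{-2}\log^2n\log(n\A))$ depth whp.
\item[(b)] For fixed $\epsilon$, a version that is correct whp runs on a CRCW PRAM with $\tilde O(m)$ processors in $O(\log n\log(n\A))$ depth.
\item[(c)] For fixed $\epsilon$, a deterministic version runs on a CRCW PRAM in $O(m\log^3n+\log\A)$ work and $O(\log^3n\log(n\A))$ depth.
\end{enumerate}
\end{theorem}

\subsection{Lower Bound}

We prove Theorem~\ref{thm:hard} in Appendix~\ref{apx:hard}. The graph is a layered NOR circuit whose wire weights decay geometrically, together with one very large cluster. A false node is absorbed by the large cluster early, which dilutes its outgoing wires. A true node stays small long enough to capture its successors, and it then carries them into the large cluster. Thus a gate is absorbed early exactly when one of its inputs is true.

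For a constant approximation factor, a circuit of size $N$ and depth $d$ yields a graph with $n=N^{O(1)}$ and $\log\A=O(d\log N)$. An algorithm with polynomial work and depth $(\log\A)^{1-\delta}\,\mathsf{polylog}(n)$ would therefore evaluate all such circuits in depth $d^{1-\delta}\,\mathsf{polylog}(N)$. Unless such a general speedup exists, the exponent of $\log\A$ in the depth bounds of Theorem~\ref{thm:general} is optimal. The approximation factor in Theorem~\ref{thm:hard} is also tight up to the value of its exponent, since single-linkage is in $\mathsf{NC}$ and is $n^2$-approximate.

\subsection{Algorithm Implementation}

A round needs only cluster sizes, cut weights, and a constant number of sums grouped by cluster. For part (a) we store the cut weights in a hash table and update them from the tails, which are the smaller sides of the merges. For part (b) we show that every test in a round tolerates a small relative error, so a round can run in constant time on estimated sums. For part (c) we round $x$ deterministically.

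A round can also be recomputed from scratch with a constant number of sorts and prefix sums on $O(m)$ words. Each of these takes $O(1)$ rounds in the massively parallel (MPC) model with $n^{\Omega(1)}$ memory per machine~\cite{gsz}. For fixed $\epsilon$ and polynomial $\A$, this gives an MPC algorithm with $O(\log^2n)$ rounds.

\section{Conclusion}

We have reduced the rounds, depth and work of approximate average-linkage HAC. We have also shown that poly-logarithmic depth does not require randomness, and that under standard assumptions it does require a bound on the aspect ratio.

We do not know whether $\log^2n$ is the right bound for polynomial aspect ratio. Speeding up a single layer meets a familiar obstacle. In a bipartite graph with unit weights, a cluster formed by one edge has similarity at most $1/2$ to every other cluster, so the first layer computes a maximal matching. Our $O(\log n)$ CRCW time per layer equals the best bound we know for that problem~\cite{ii}. This is not a lower bound, since an algorithm might overlap different layers. We also leave open whether $O(\log^2n)$ depth is possible in the binary-forking model or without concurrent writes. The techniques of Ghaffari and Haeupler~\cite{gh} may help with the latter. We have not evaluated \starhac{} experimentally.

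\appendix

\section{Missing Details and Proofs}\label{apx:proofs}

For later use, note that the proofs in this appendix need only $|X_e|\le2|Y_e|$ from the orientation. The relations~\eqref{eq:frac} hold for any orientation.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Conditions (i), (ii) and (iii) imply (S1), (S2) and (S3), respectively.

Condition on $e$ being marked. By~\eqref{eq:frac} and a union bound, each of (i) and (ii) fails with probability at most $1/8$. Since $\sigma_e\le1$, condition (iii) fails only if the other marked edges entering $Y_e$ have total load above $1/2$. Their expected load is at most $1/8$ by~\eqref{eq:frac}, so Markov's inequality bounds this probability by $1/4$. Hence $\Pr[e\in M]\ge(x_e/16)\cdot(1/2)$, and
\[
\E[v(M)]\ge\frac1{32}\sum_{e\in F}x_ev_e=\frac{\psi(F)}{32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For a head $Y$ of $M$, let $s_Y<2$ be the total load of the edges of $M$ entering it. By (S1),
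\[
v(M)=\sum_{\text{tails }X}D(X)+\sum_{\text{heads }Y}s_YD(Y),
\]
and by (S2) no cluster occurs in both sums. A tail $X$ joins a head of size at least $|X|/2$, so $g(X)\ge1/3\ge\eta/2$. Every edge satisfies $|X_e|\ge\eta\sigma_e|Y_e|$, so a head $Y$ gains at least $\eta s_Y|Y|$ vertices. Therefore $g(Y)\ge\eta s_Y/(1+\eta s_Y)\ge\eta s_Y/2$. Comparing the sums term by term proves the lemma.
\end{proof}

The two lemmas show that in every round, conditioned on the past,
\begin{equation}\label{eq:progress}
\E\Big[\sum_Zg(Z)D(Z)\Big]\ge\frac{\eta}{64}\,\psi(F).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:apx}]
We first show that throughout layer $i$, any two clusters of similarity above $\tau_i$ are joined by an edge of $F$. This holds after Line~\ref{l:init}, because an average above $\tau_i$ requires an edge of weight above $\tau_i$. Line~\ref{l:filter} deletes no edge between such a pair. Suppose that after a contraction two clusters $X$ and $Y$ have $\W(X,Y)>\tau_i$. By the averaging property, some clusters $X'\subseteq X$ and $Y'\subseteq Y$ from before the contraction have $\W(X',Y')>\tau_i$. The edge of $F$ that joins $X'$ and $Y'$ also joins $X$ and $Y$.

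It follows that all similarities are at most $\tau_i$ when layer $i$ ends. They are at most $\tau_0$ initially, and the maximum never increases. So they are at most $\tau_{i-1}$ at every step of layer $i$. Adjacent clusters have similarity at least $w_{\min}/n^2>\tau_L$, so none remain after layer $L$.

Now consider the merge of a tail $X$ into its head $Y$ in layer $i$. By (S3), at most one edge of $M$ entering $Y$ has load $1$. If there is one, its tail is the largest and is merged last. Thus every tail $X_e$ merged into $Y$ before $X$ has $|X_e|=\eta\sigma_e|Y|$. The cluster $Y'\supseteq Y$ that $X$ actually joins therefore has size at most $(1+2\eta)|Y|$. Since $w(X,Y')\ge w(X,Y)$,
\[
\W(X,Y')\ge\frac{\W(X,Y)}{1+2\eta}.
\]
Line~\ref{l:filter} ensures $\W(X,Y)>\tau_i$. We use only the weaker bound $\W(X,Y)\ge\tau_i/(1+\eta)$, which gives
\[
\frac{\tau_{i-1}}{\W(X,Y')}\le(1+\eta)^2(1+2\eta)\le \exp(\epsilon/2)\le1+\epsilon.
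\]
Different stars are disjoint, so they may be listed in any order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Fix a layer, and let
\[
\Phi=\sum_{e\in F}\frac1{|X_e||Y_e|},
\]
evaluated after Line~\ref{l:filter}. Set $\Phi=0$ once the layer has ended. This potential never increases and starts at most $m\le n^2$. It is at least $n^{-2}$ while $F\ne\emptyset$.

In an even round, $\Phi=\psi(F)$. The term of an edge $e$ is either deleted or multiplied by
\[
\big(1-g(X_e)\big)\big(1-g(Y_e)\big)\le1-\frac{g(X_e)+g(Y_e)}2.
\]
So $\Phi$ drops by at least $\frac12\sum_Zg(Z)D(Z)$. By~\eqref{eq:progress}, the expected drop is at least $\eta\Phi/128$. By Markov's inequality, $F$ is nonempty after $r$ even rounds with probability at most $n^4\exp(-\eta r/128)$. Take $r=O(\eta^{-1}\log n)$ and apply a union bound over the $L=n^{O(1)}$ layers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:work}]
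If Line~\ref{l:init} of layer $i$ selects an edge $e$ between clusters $X$ and $Y$, then
\[
\tau_i<w(e)\le n^2\,\W(X,Y)\le n^2\tau_{i-1}.
\]
For a given $e$, this holds for $O(\eta^{-1}\log n)$ values of $i$. This proves the first claim.

For the second, let $C(u)$ be the current cluster of the vertex $u$, and let
\[
\Lambda=\sum_{uu'\in E}\big(\ln|C(u)|+\ln|C(u')|\big).
\]
Over the whole execution, $\Lambda$ never decreases and lies in $[0,2m\ln n]$. In an odd round, $D(Z)$ is the number of edges of $F$ incident to $Z$. So $\Lambda$ increases by at least
\[
\sum_ZD(Z)\ln\frac1{1-g(Z)}\ge\sum_Zg(Z)D(Z).
\]
By~\eqref{eq:progress}, the expected increase is at least $\eta|F|/64$. The expected sum of $|F|$ over all odd rounds is therefore at most $128\eta^{-1}m\ln n$. In an even round, $|F|$ is no larger than in the odd round before it.
\end{proof}

\section{Parallel Hardness of Approximate HAC}\label{apx:hard}

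A \emph{layered NOR circuit} has nodes in levels $1,\dots,d$. The nodes of level $1$ are inputs with given truth values. Each node of level $i\ge2$ has at least one incoming wire, and all its incoming wires come from distinct nodes of level $i-1$. It is true exactly when all its predecessors are false. Fan-in and fan-out are unbounded. Level $d$ consists of the output node $o$.

Evaluating such circuits is $\mathsf{P}$-hard, by reduction from the monotone circuit value problem~\cite{goldschlager}. Insert gates of fan-in one so that the monotone circuit is layered, with OR gates on the even levels and AND gates on the odd levels above the inputs. Then replace every gate by NOR. The even levels now compute the complements of their old values, and the odd levels compute their old values.

\myparagraph{Construction}
Add a node $o'$ on level $d+1$ whose only predecessor is $o$. Let $N\ge2$ be a power of two that bounds the number of nodes plus wires. Given $\alpha\ge1$, let $q>2\alpha N^3$ be an integer. The vertices of the graph are the nodes of the circuit, a \emph{hub} $h$, and $q^3$ \emph{leaves}. Thus $q^3<n\le2q^3$. There are three kinds of edges.
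\begin{enumerate}
\item A wire from level $i$ to level $i+1$ is an edge of weight $q^{-2i}$. We call it a wire of level $i$.
\item Each true input is joined to $h$ by an edge of weight $1$. We regard these edges as wires of level $0$.
\item Each false input and each leaf is joined to $h$ by an \emph{anchor} edge of weight $q^5$.
\end{enumerate}
There are at most $N$ wires in total, and $\A\le q^{2d+5}$.

Let $H$ denote the current cluster of $h$. For $1\le i\le d$, let $P_i$ be the clustering in which $H$ consists of $h$, the leaves, all nodes of levels below $i$, and the false nodes of level $i$, and in which every other vertex is a singleton.

\begin{lemma}\label{lem:sim}
Every $\alpha$-approximate merge sequence passes through $P_1,\dots,P_d$. It creates the cluster $\{o,o'\}$ if and only if $o$ is true.
\end{lemma}

\begin{proof}
Suppose that all merges so far were along anchor edges, and that some anchor edge still joins $H$ to a singleton. This pair has similarity at least $q^5/(2q^3)>\alpha$. A pair not joined by an anchor edge has similarity at most $1$. So the next merge is again along an anchor edge, and the sequence reaches $P_1$.

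Suppose the sequence has reached $P_i$, and let $a=q^{-2i}$. Call a wire \emph{live} if it leaves a true node of level $i$. Let $U$ consist of the true nodes of level $i$ and their successors. These successors are exactly the false nodes of level $i+1$. Two facts follow from the definition of $P_i$, and both remain true under further merges.
\begin{enumerate}
\item[(A)] Every edge between two clusters is a wire of level at least $i-1$, so it has weight at most $q^2a$.
\item[(B)] Every edge with no endpoint in $H$ is live or has weight at most $a/q^2$.
\end{enumerate}

\emph{First stage.} Suppose that all merges since $P_i$ were along live wires, and that some live wire still joins two clusters. These clusters are subsets of $U$, so their similarity is at least $a/N^2$. By (A), a pair that includes $H$ has similarity at most $Nq^2a/q^3=Na/q$. By (B), any other pair not joined by a live wire has similarity at most $a/q^2$. Since $q>\alpha N^3$, both bounds are below $a/(\alpha N^2)$. So the next merge is along a live wire. The stage ends when the clusters in $U$ are the connected components of $U$ under the live wires.

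\emph{Second stage.} Suppose that every merge since the first stage joined one of these components to $H$, and that a component $Z$ remains. It contains a true node of level $i$, and this node has a wire of weight $q^2a$ coming from $H$. Hence
\[
\W(H,Z)\ge\frac{q^2a}{2q^3N}=\frac a{2Nq}.
\]
No live wire joins two clusters now. By (B), a pair that does not include $H$ has similarity at most $a/q^2$. A singleton $\{z\}$ outside $U$ has level at least $i+1$, so its edges have weight at most $a$. Thus $\W(H,\{z\})\le Na/q^3\le a/q^2$. Since $q>2\alpha N$, the next merge must again join a component to $H$. The stage ends when $H$ has absorbed exactly $U$. For $i<d$, the resulting clustering is $P_{i+1}$.

Finally, consider $P_d$. If $o$ is true, the first stage merges $o$ with $o'$. If $o$ is false, then $o$ already lies in $H$ while $o'$ is still a singleton, so $\{o,o'\}$ is never a cluster.
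\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $q=N^c$ for a large integer constant $c=c(\delta)$, and let $\alpha=n^{1/3-\delta}\le2q^{1-3\delta}$. For large $c$ we have $q^{3\delta}>4N^3$, and hence $q>2\alpha N^3$. For large $c$ we also have
\[
\log_2\A\le(2N+5)\,c\log_2N\le N^{3c\delta}\le n^\delta.
\]
After multiplication by $q^{2d}$, all weights are integer powers of two with polynomially many bits. So the graph can be written down in $\mathsf{NC}$. By Lemma~\ref{lem:sim}, in any $\alpha$-approximate dendrogram the leaves $o$ and $o'$ are siblings exactly when the circuit outputs true.
\end{proof}

For constant $\alpha$ we may take $q=O(N^3)$. This gives the bound $\log\A=O(d\log N)$ used in Section~\ref{sec:alg}.

\section{\starhac{} Implementation}\label{apx:impl}

The first sentence of Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:apx} and~\ref{lem:rounds}. We now prove its three parts. In all of them, a cluster is named by one of its vertices, each vertex stores the name of its cluster, and a contracted star keeps the name of its head.

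\subsection{The Binary-Forking Model}

We use the following primitives on $k\le n^{O(1)}$ items~\cite{bfgs}. Prefix sums, filtering and semisorting (grouping by key) take $O(k)$ expected work. Sorting takes $O(k\log k)$ expected work. All have $O(\log n)$ depth whp. We also use an open-addressing hash table that is at most half full, whose cells are claimed by test-and-set. A batch of $k$ lookups, or of $k$ insertions of distinct new keys, takes $O(k)$ expected work and $O(\log n)$ depth whp.

\myparagraph{Maintaining the Clusters}
Each cluster stores its size and a doubling array of its vertices. The hash table maps each pair of names of adjacent clusters to their cut weight. To contract a star set, we rename the vertices of the tails and append them to the arrays of their heads.

We then list, once each, the edges of $G$ with an endpoint in a tail. We discard those that now lie inside a cluster, group the rest by their new pair of names, and add the weight of each group to the table entry of that pair. All other edges keep their pair of names, so the entries of all current pairs are correct. Entries that involve the name of a tail are never read again.

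The cluster of a vertex at least doubles whenever it is a tail. So each vertex and each edge is handled $O(\log n)$ times. A table with $O(m\log n)$ cells suffices, and all contractions together take $O(m\log n)$ expected work. Each takes $O(\log n)$ depth whp.

\myparagraph{Layers and Rounds}
We sort the edges by weight once. To execute Line~\ref{l:init}, we take the set that this line formed in the previous layer, add the next edges in sorted order, and remove the edges inside clusters. The new edges are found by exponential search. By Lemma~\ref{lem:work}, this costs $O(\epsilon^{-1}m\log n+L)$ work overall.

Lines~\ref{l:filter}--\ref{l:keep} use one table lookup per edge of $F$ and a constant number of semisorts and prefix sums. They take $O(|F|)$ expected work and $O(\log n)$ depth whp. Lemmas~\ref{lem:rounds} and~\ref{lem:work} now give the bounds of Theorem~\ref{thm:general}(a).

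\myparagraph{The Output}
When a tail is absorbed, we record the round and a pointer from its name to the name of its head. These pointers form a forest of height $O(\log n)$, in which the size of a tail is the size of its subtree. Sorting the records by round, head and tail size gives the merge sequence. Grouping this sequence by head gives the links of the dendrogram, and prefix sums give the sizes of all its clusters.

We can also report the exact similarity of each merge. An edge of $G$ contributes to the latest merge on the forest path between its endpoints, and that merge is found in $O(\log n)$ steps. All of this is done once, at the end. It fits within the bounds of each part of Theorem~\ref{thm:general}.

\subsection{Constant-Time Rounds on a CRCW PRAM}

We use the following consequence of~\cite[Theorem~4.2]{gz}. For fixed $\beta>0$, a CRCW PRAM with $r^{O(1)}$ processors can count the ones among $r$ bits to within a factor $1+\beta$, deterministically and in constant time.

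\begin{lemma}\label{lem:sums}
Fix $\gamma,c>0$. Suppose that each of $O(m)$ items has an $O(\log n)$-bit key and a value in $[n^{-c},n^c]$. In constant time and with $\tilde O(m)$ processors, all items with the same key can obtain a common estimate of the sum of their values. Whp, every estimate is within a factor $1+\gamma$ of the true sum.
\end{lemma}

\begin{proof}
We first give each key its own workspace. Take $O(\log n)$ hash tables, each with twice as many cells as there are items. Every item writes its key to its cell in every table. It flags the cell if it reads back a different key. A key's cell is unflagged exactly when no other key hashes to it, which has probability at least $1/2$ in each table. So whp every key has an unflagged cell. Each item finds the first such cell in constant time with $O(\log^2n)$ processors. The address of this cell identifies a private block of poly-logarithmic size.

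Let $\beta$ be a sufficiently small constant. Round all values to powers of $1+\beta$ by comparing them in parallel with a table of these powers. Fix a key, and let $S$ be its rounded sum. For each of the $O(\log n)$ powers $T$ of $1+\beta$ in a sufficiently wide polynomial range, the block holds $r=O(\log n)$ bits, initially zero. An item of value $a$ writes a one to each of these bits independently with probability $1-\exp(-a/T)$. These probabilities are tabulated to $O(\log n)$ bits once, in $O(\log n)$ time, before the algorithm starts.

The $r$ bits are independent, and each equals one with probability $1-\exp(-S/T)$. By a Chernoff bound and approximate counting, whp we obtain for every $T$ a number $f_T$ within $\beta$ of this probability. Let $T$ be the smallest power with $f_T\le1/2$. Then
\[
1-\exp(-S/T)\le\tfrac12+\beta
\qquad\text{and}\qquad
1-\exp\big(-(1+\beta)S/T\big)\ge\tfrac12-\beta.
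\]
Hence $T\ln2=(1\pm O(\beta))S$, and we return $T\ln2$.
\end{proof}

Assign poly-logarithmically many processors to each vertex and edge, and represent $F$ by one flag per edge. Line~\ref{l:init}, the test $F=\emptyset$, tests (i) and (ii), and the renaming of vertices all take constant time. For the remaining steps we apply Lemma~\ref{lem:sums} afresh in each round, with $\gamma=\eta/100$. Suppose for now that all estimates are accurate.

\myparagraph{Filtering}
Estimate the size of every cluster. For every pair of adjacent clusters $X,Y$, estimate the sum of $\max\{w(e)/\tau_i,\gamma\}$ over all edges of $G$ between them. These values lie in $[\gamma,2n^2]$, because all similarities are at most $\tau_{i-1}$. Dividing by the two estimated sizes gives a number $R$ with
\[
(1+\gamma)^{-3}\,\frac{\W(X,Y)}{\tau_i}\le R\le(1+\gamma)^3\Big(\frac{\W(X,Y)}{\tau_i}+\gamma\Big).
\]
Delete the edges of this pair from $F$ if $R\le(1+\gamma)^{-3}$. A deleted pair has similarity at most $\tau_i$. A retained pair has similarity at least $((1+\gamma)^{-6}-\gamma)\tau_i\ge\tau_i/(1+\eta)$. These are the only properties of the similarity test used in the proof of Lemma~\ref{lem:apx}.

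\myparagraph{Choosing the Stars}
Orient the edges by estimated size, which ensures $|X_e|\le2|Y_e|$. Define $\sigma_e$, $\psi_e$, $D$, $v_e$ and $x_e$ from this orientation and the true sizes. Using the estimated sizes, and Lemma~\ref{lem:sums} for $D$, we obtain an estimate $\hat x_e$ within a factor $(1+\gamma)^7<4/3$ of $x_e$. Mark $e$ with probability $\hat x_e/12$, which lies in $[x_e/16,x_e/8]$.

Next, estimate the marked load at each head to within a factor $(1+\gamma)^3<1.1$. Replace test (iii) by the test that this estimate is at most $7/4$. The new test passes whenever the true load is at most $3/2$, and it passes only if the true load is less than $2$. So the proof of Lemma~\ref{lem:round} still applies, and with it Lemmas~\ref{lem:growth}--\ref{lem:rounds}.

To account for failures, consider an idealized execution in which every inaccurate estimate is replaced by the true value. The analysis above applies to this execution, and whp the real execution coincides with it. Each round takes constant time, which proves Theorem~\ref{thm:general}(b).

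\subsection{A Deterministic Algorithm}

We replace Lines~\ref{l:mark} and~\ref{l:keep} by the following procedure.

\begin{lemma}\label{lem:det}
For either choice of priorities in Line~\ref{l:prio}, a star set $M$ with $v(M)\ge\psi(F)/12$ can be found deterministically on a PRAM in $O(|F|\log^2n)$ work and $O(\log^2n)$ depth.
\end{lemma}

\begin{proof}
\emph{Slots.} For each head $Y$, sort its incoming edges by nonincreasing load. Lay them out from $0$ as consecutive intervals of lengths $x_e\le1$. For $j\ge0$, \emph{slot} $j$ of $Y$ consists of the edges whose intervals start in $[2j,2j+2)$. The $x$-values in a slot sum to at most $3$.

An edge in slot $j\ge1$ has load at most the average load over $[2j-2,2j)$, because this range is covered by earlier edges. By~\eqref{eq:frac}, any choice of at most one edge from each slot of $Y$ therefore has total load at most
\[
1+\frac12\sum_{e:\,Y_e=Y}\sigma_ex_e\le\frac32.
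\]
View $F$ as a bipartite multigraph between tails and slots. Every matching in this multigraph satisfies (S1) and (S3), and $x/3$ is a fractional matching in it.

\emph{Rounding.} We have $\psi_e\ge n^{-2}$ and $v_e\le2m\le n^2$, so $x_e\ge n^{-4}$. Let $b=\lceil\log_2(3n^4)\rceil$, and let $y_e$ be $x_e/3$ rounded down to a multiple of $2^{-b}$. Then $y_e\ge x_e/6$, so $y$ is a fractional matching with $\sum_ey_ev_e\ge\psi(F)/6$.

For $j=b,\dots,1$, do the following. Call an edge \emph{odd} if $y_e$ is an odd multiple of $2^{-j}$. At each node of the multigraph, pair up the odd edges, leaving at most one unpaired. The pairings split the odd edges into open and closed trails. The closed trails have even length because the multigraph is bipartite. Along each trail, alternately add and subtract $2^{-j}$, choosing the signs so that $\sum_ey_ev_e$ does not decrease.

All entries stay nonnegative and become multiples of $2^{-j+1}$. At each node, the changes to paired edges cancel. A node with an unpaired edge had a total that was an odd multiple of $2^{-j}$, and hence at most $1-2^{-j}$. So $y$ remains a fractional matching. After the last step, $y$ is a matching $M'$ with $v(M')\ge\psi(F)/6$.

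\emph{Separating tails from heads.} The edges are directed along a total order of the clusters, and each cluster is the tail of at most one edge of $M'$. So $M'$ forms a rooted forest on the clusters. Split its edges by the parity of the depth of their tails. Both classes satisfy (S2), and one of them has value at least $\psi(F)/12$.

Forming the slots, splitting $M'$, and each of the $b=O(\log n)$ rounding steps take $O(|F|\log n)$ work and $O(\log n)$ depth, using sorting, prefix sums and pointer jumping.
\end{proof}

With this choice of $M$, inequality~\eqref{eq:progress} holds without the expectation. So Lemmas~\ref{lem:rounds} and~\ref{lem:work} hold in the worst case. In the implementation of part (a), replace semisorting by sorting. Replace the hash table by a parallel 2-3 tree, which handles a batch of $k$ searches or insertions in $O(k\log n)$ work and $O(\log n)$ depth~\cite{pvw}. Each round then has $O(\log^2n)$ depth. By Lemma~\ref{lem:work}, the total work for fixed $\epsilon$ is $O(m\log^3n+\log\A)$. This proves Theorem~\ref{thm:general}(c).

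\end{document}
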